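\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\renewcommand{\d}{\mathop{}\mathopen{}\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Necessary and sufficient conditions for heteroclinic connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for $\int_\R\frac12|\dot\gamma|^2+W(\gamma)\d t$ to have a minimizer among curves joining two zeros of $W\geq0$, with no assumption on the zero set and no confinement at infinity. For $C^{1,1}$ potentials on $\R^N$ we give a second one, in terms of triangle inequalities for the distance with weight $\sqrt{2W}$. We then determine exactly which two-sided radial bounds at infinity, and which monotone ones near an intermediate well, guarantee existence. For instance, if $N\geq2$, every continuous double-well potential with $\lambda|x|^{-q}\leq W\leq|x|^{-q}$ at infinity has a minimizer if and only if $q\leq2$, or $2<q<4$ and $\lambda\geq\cos^2(q\pi/4)$.
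\end{abstract}

\maketitle

\section{Introduction}

Given a potential $W\geq0$ and two of its zeros $x^-\neq x^+$, consider the energy
\begin{equation}\label{energy}
E_W(\gamma)=\int_\R\left(\frac12|\dot\gamma|^2(t)+W(\gamma(t))\right)\d t
\end{equation}
on curves with $\gamma(\pm\infty)=x^\pm$. Its minimizers, which we call heteroclinic connections, describe the optimal transition between two phases. When $W$ is a smooth function on $\R^N$, they solve Newton's equation $\ddot\gamma=\nabla W(\gamma)$. The infimum of \eqref{energy} is the distance $d_K(x^-,x^+)$ associated with the weight $K=\sqrt{2W}$. It need not be attained, since a minimizing sequence may stall at another well (see \cite{ABC}) or escape to infinity.

After the works \cite{Ste,AF,Sou}, Monteil and Santambrogio \cite[Theorem 3]{MS} proved existence for continuous potentials on proper length spaces under three assumptions:
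\begin{itemize}
\item the zero set $\Sigma$ is finite;
\item $K(x)\geq k(d(x,\Sigma))$, with $\int_0^\infty k=+\infty$;
\item $d_K(x^-,x^+)<d_K(x^-,z)+d_K(z,x^+)$ for every other zero $z$.
\end{itemize}
Zuniga and Sternberg \cite{ZS} obtained a close result in $\R^N$, where the condition is that a minimizing geodesic avoids the other wells. The theory was extended to lower semicontinuous potentials with finitely many zeros in non-proper spaces \cite{MS2}, and to weakly lower semicontinuous double-well potentials on Hilbert spaces \cite{Smy}. Orbits between components of a larger zero set, with endpoints that are not prescribed, are built in \cite{AS,FGN}. All these results confine the curves in some way. To our knowledge, the integral condition above is the weakest explicit condition at infinity in use, and \cite[Appendix A]{MS2} shows that it cannot just be omitted.

In this paper we remove the three assumptions and characterize existence. Theorem \ref{general} works under a local compactness assumption which covers the settings of \cite{MS,MS2,Smy}. It says that a connection exists if and only if, for some penalization of the points other than $x^\pm$, adding $\ve$ times this penalization to $W$ changes $d_K(x^-,x^+)$ by $O(\ve)$. Theorem \ref{geometric} gives a condition which involves $d_K$ and $\Sigma$ only. It is sufficient for lower semicontinuous, locally bounded potentials on proper length spaces, and also necessary for every $W\in C^{1,1}_{loc}(\R^N)$. It contains the theorem of \cite{MS}.

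We then ask which pointwise bounds $k_1\leq K\leq k_2$ by radial functions rule out each of the two obstructions. Near an intermediate well, for nondecreasing bounds, the strict triangle inequality can be dropped exactly when
\[
\int_0\frac{k_2(r)}{k_1(r)^2}\d r<+\infty
\]
(Theorem \ref{wells}). At infinity, the exact condition is an explicit inequality between integrals of $k_1$ and $k_2$ (Theorem \ref{infinity}). Take a double-well potential on $\R^N$, $N\geq2$, with $\lambda|x|^{-q}\leq W\leq|x|^{-q}$ at infinity. The condition of \cite{MS} requires $q\leq2$, whereas the full range is
\[
q\leq2,\qquad\text{or}\qquad 2<q<4\ \text{ and }\ \lambda\geq\cos^2\frac{q\pi}4 .
\]
In particular, if $|x|^qW(x)$ has a positive finite limit, the critical exponent is $4$ rather than $2$.

Several of our tools are borrowed. The reduction to $d_K$ is classical, and we follow \cite{MS}. Theorem \ref{general} rests on the principle of mechanics that time is the derivative of the reduced action with respect to the energy, and on a concentration-compactness argument close to that of \cite{Smy}. Theorem \ref{geometric} uses calibrated curves, as in weak KAM theory. The exponent $4$ has a counterpart in celestial mechanics: inversion turns the metric $|x|^{-q}|\d x|^2$ into $|y|^{q-4}|\d y|^2$, a cone whose geodesics avoid the vertex when $2<q<4$. This is Montgomery's reading \cite{Mon} of Marchal's lemma; thresholds for anisotropic homogeneous potentials are studied in \cite{BTV}. Two-sided bounds near the wells are used in \cite{CDP} for a different purpose, the control of the Euclidean length of geodesics.

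Section \ref{prelim} fixes the notation and contains two preliminary lemmas. Section \ref{existence} proves the two characterizations. Sections \ref{secwells} and \ref{secinf} treat intermediate wells and the behavior at infinity.

\section{Length and energy in weighted metric spaces}\label{prelim}

Let $(X,d)$ be a metric space and $W:X\to[0,+\infty]$ a Borel function. We set $K:=\sqrt{2W}$ and $\Sigma:=\{W=0\}$, and we fix two distinct points $x^\pm\in\Sigma$.

\paragraph{\bf Curves} A \emph{curve} is a locally absolutely continuous map $\gamma$ from an interval $I$ to $X$, and $|\dot\gamma|$ is its metric derivative (see \cite{AGS}). We write $\gamma:x\mapsto y$ if $\gamma$ tends to $x$ and $y$ at the two ends of $I$. For an interval $J\subset I$ we set, with $\infty\cdot0=0$,
\[
E_W(\gamma;J):=\int_J\left(\frac12|\dot\gamma|^2+W(\gamma)\right)\d t,\qquad L_K(\gamma;J):=\int_JK(\gamma)|\dot\gamma|\d t,
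\]
and we omit $J$ when $J=I$. Young's inequality gives $L_K\leq E_W$. Let $d_K(x,y)$ be the infimum of $L_K(\gamma)$ over the curves $\gamma:x\mapsto y$.

\paragraph{\bf Heteroclinic connections} Let $\A$ be the set of curves $\gamma:x^-\mapsto x^+$ defined on $\R$, and $m:=\inf_\A E_W$. A \emph{connection} is a curve $\gamma\in\A$ with $E_W(\gamma)=m<+\infty$. A \emph{minimizing sequence} is a sequence in $\A$ whose energies are finite and tend to $m$. It is \emph{bounded} if all its curves lie in one bounded set.

\begin{lemma}\label{repar}
If $L_K(\gamma)<+\infty$ and $\eta>0$, then $\gamma$ has a reparametrization with energy at most $L_K(\gamma)+\eta$, defined on a compact interval if $\gamma$ is. Consequently $m=d_K(x^-,x^+)$, and every connection satisfies $|\dot\gamma|=K(\gamma)$ a.e.
\end{lemma}
\begin{proof}
Parametrize $\gamma$ by arc length on an interval $J$. Take a continuous $\xi>0$ with $\int_J\xi\leq\eta$, and set $w:=K(\gamma)+\xi$, which is finite a.e. The function $t(s)=\int^s1/w$ is locally Lipschitz with positive derivative a.e., so its inverse is locally absolutely continuous. In the variable $t$ the curve has speed $w$ and energy
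\[
\int_J\frac{w^2+K(\gamma)^2}{2w}\d s\leq\int_Jw\d s\leq L_K(\gamma)+\eta .
\]
If $\gamma:x^-\mapsto x^+$ and the new interval has a finite end, we continue the curve by the constant $x^\pm$. This gives an element of $\A$, since the speed is square integrable. Hence $m=d_K(x^-,x^+)$, and a connection realizes equality in Young's inequality.
\end{proof}

\paragraph{\bf Assumptions} We work under one of the following assumptions.
\begin{description}
\item[(A)] $(X,d)$ is complete, and there is a topology $\tau$ on $X$ such that $d$ and $W$ are sequentially lower semicontinuous for $\tau$, and every $d$-bounded sequence on which $W$ is bounded has a $\tau$-convergent subsequence.
\item[(B)] $(X,d)$ is a proper length space, and $W$ is lower semicontinuous and bounded on bounded sets.
\end{description}
Neither of them restricts $\Sigma$ or bounds $W$ from below at infinity. Assumption {\bf (A)} holds in a complete space if the sets $\{W\leq\ell\}$ have compact intersection with closed balls, so it follows from {\bf (B)}. It also holds for weakly lower semicontinuous potentials on reflexive Banach spaces.

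Under {\bf (B)} any two points are joined by a $d$-geodesic, so $d_K\leq Cd$ on bounded sets. The ends of a curve can thus be replaced by short geodesics, and $d_K$ can be computed with Lipschitz curves on compact intervals. It is therefore a finite continuous pseudo-distance, and it agrees with the distance of \cite{MS} in their setting. If $W(x)>0$, then $d_K(x,y)>0$ for all $y\neq x$. Finally, connections are Lipschitz by Lemma \ref{repar}.

The next lemma is a variant of the refined Ascoli theorem of \cite[Section 3.3]{AGS}.

\begin{lemma}\label{compact}
Assume {\bf (A)}. Let $\gamma_n:\R\to X$ be curves with $E_W(\gamma_n)\leq C$ and $(\gamma_n(0))_n$ bounded. There is a curve $\gamma:\R\to X$ such that, along a subsequence,
\[
E_W(\gamma;J)\leq\liminf_nE_W(\gamma_n;J),\qquad d(\gamma(t),y)\leq\liminf_nd(\gamma_n(t),y)
\]
for all intervals $J$, all $t\in\R$ and all $y\in X$. Under {\bf (B)}, $\gamma_n\to\gamma$ locally uniformly.
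\end{lemma}
\begin{proof}
We have
\begin{equation}\label{holder}
d(\gamma_n(s),\gamma_n(t))\leq\sqrt{2C|t-s|},
\end{equation}
and we may assume $|\dot\gamma_n|\rightharpoonup g$ in $L^2(\R)$. In each nontrivial compact interval $P$ with rational ends, pick $t_n^P$ with $W(\gamma_n(t_n^P))\leq C/|P|$. By a diagonal argument, we may assume that $t_n^P\to t^P$ and that $\gamma_n(t_n^P)$ $\tau$-converges to some $y^P$, for all $P$. Then $d(y^P,y^{P'})\leq|\int_{t^P}^{t^{P'}}g|$. The times $t^P$ are dense and $X$ is complete, so there is a curve $\gamma$ with $\gamma(t^P)=y^P$ and $|\dot\gamma|\leq g$.

By \eqref{holder}, $d(y^P,y)\leq\liminf_nd(\gamma_n(t),y)+\sqrt{2C|t-t^P|}$. Letting $t^P\to t$ gives the second inequality. If $\ell:=\liminf_nW(\gamma_n(t))$ is finite, some subsequence of $\gamma_n(t)$ realizing $\ell$ $\tau$-converges to a point $y$. Then $W(y)\leq\ell$ and $d(y,y^P)\leq\sqrt{2C|t-t^P|}$ for all $P$, so $y=\gamma(t)$. The first inequality now follows from Fatou's lemma and the weak lower semicontinuity of the $L^2$ norm.

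Under {\bf (B)}, the second inequality shows that $\gamma(t)$ is the only limit point of the bounded sequence $\gamma_n(t)$, and we conclude by \eqref{holder}.
\end{proof}

\section{Existence of heteroclinic connections}\label{existence}

Set $d_0(x):=\min\{d(x,x^-),d(x,x^+)\}$, and let $T_\gamma(r)$ be the measure of $\{t:d_0(\gamma(t))>r\}$. A sequence $(\gamma_n)$ in $\A$ is \emph{tight} if $\sup_nT_{\gamma_n}(r)<+\infty$ for every $r>0$. A \emph{gauge} is a nondecreasing function $\omega:\R^+\to\R^+$ which vanishes at $0$ and only there.

\begin{theorem}\label{general}
Assume {\bf (A)} and $m<+\infty$. The following statements are equivalent.
\begin{enumerate}
\item There exists a connection between $x^-$ and $x^+$.
\item For some gauge $\omega$, the weights $K_\ve:=\sqrt{2W+2\ve\,\omega\circ d_0}$ satisfy
\begin{equation}\label{first}
d_{K_\ve}(x^-,x^+)=d_K(x^-,x^+)+O(\ve)\qquad\text{as }\ve\to0^+.
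\end{equation}
\item There exists a tight minimizing sequence.
\end{enumerate}
If, for some $r_0>0$, $W$ is bounded away from $0$ on $\{r\leq d_0\leq r_0\}$ for each $r\in(0,r_0)$, they are also equivalent to \eqref{first} for the single function $\omega=\mathbf 1_{(r_0,\infty)}$.
\end{theorem}
\begin{proof}
By Lemma \ref{repar}, $d_{K_\ve}(x^-,x^+)$ is the infimum over $\A$ of $E_W+\ve\Omega$, where $\Omega(\gamma):=\int_\R\omega(d_0(\gamma))\d t$.

\textsc{Step 1: (1) implies (2).} If $\gamma$ is a connection, then $T_\gamma(r)<+\infty$ for all $r>0$. The gauge
\[
\omega:=\sum_{j\geq1}\frac{2^{-j}}{1+T_\gamma(1/j)}\,\mathbf 1_{(1/j,\infty)}
\]
satisfies $\Omega(\gamma)\leq1$, so $m\leq d_{K_\ve}(x^-,x^+)\leq m+\ve$.

\textsc{Step 2: (2) implies (3).} For large $n$ there is $\gamma_n\in\A$ with $E_W(\gamma_n)+\Omega(\gamma_n)/n\leq m+C/n$. This sequence is minimizing and $\Omega(\gamma_n)\leq C$, so $T_{\gamma_n}(r)\leq C/\omega(r)$.

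\textsc{Step 3: (3) implies (1).} Let $(\gamma_n)$ be tight and minimizing. Set $r:=d(x^-,x^+)/3$, and let $B^\pm$ be the closed balls of radius $r$ around $x^\pm$. The set $G_n:=\{t:d_0(\gamma_n(t))>r\}$ is not empty. By \eqref{holder}, there is $\delta>0$, independent of $n$, such that $d_0(\gamma_n)>r/2$ within distance $\delta$ of $G_n$. By tightness, $2\delta$-separated subsets of $G_n$ have bounded cardinality. Hence $G_n$ is covered by a bounded number of intervals of length $4\delta$.

We extract a subsequence and merge the intervals which stay at bounded distance from each other. We obtain $L>0$ and times $s_n^1<\dots<s_n^k$ with
\[
G_n\subset\bigcup_{j=1}^k[s_n^j-L,s_n^j+L],\qquad s_n^{j+1}-s_n^j\to+\infty .
\]
On each of the $k+1$ complementary intervals, $\gamma_n$ stays in $B^-$ or stays in $B^+$. It is in $B^-$ on the first one and in $B^+$ on the last one. Thus, after another extraction, there is $j$ such that $\gamma_n$ is in $B^-$ on the interval preceding $s_n^j$ and in $B^+$ on the following one. We translate time so that $s_n^j=0$.

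Lemma \ref{compact} gives a curve $\gamma$ with $E_W(\gamma)\leq m$ and $\gamma(t)\in B^\pm$ for $\pm t>L$. Moreover $d_0(\gamma(t))\leq\liminf_nd_0(\gamma_n(t))$, so Fatou's lemma gives $T_\gamma(r')<+\infty$ for all $r'>0$. As $\gamma$ is uniformly continuous, $d_0(\gamma(t))\to0$ when $|t|\to\infty$. Hence $\gamma\in\A$, and $\gamma$ is a connection.

\textsc{Step 4: the last statement.} For $\omega=\mathbf 1_{(r_0,\infty)}$ we have $\Omega(\gamma)=T_\gamma(r_0)$, so (1) implies \eqref{first}. Conversely, Step 2 gives a minimizing sequence with $T_{\gamma_n}(r_0)$ bounded. The energy bounds the time spent in $\{r\leq d_0\leq r_0\}$, so this sequence is tight.
\end{proof}

We now assume {\bf (B)} and look for a criterion involving only $d_K$ and $\Sigma$. We set $u:=d_K(x^-,\cdot)$ and $v:=d_K(\cdot,x^+)$, and we define the closed sets
\[
[x,y]_K:=\{z\in X\;:\;d_K(x,z)+d_K(z,y)=d_K(x,y)\}.
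\]
For $p\in[x^-,x^+]_K$, let
\[
S_p:=\{z\in[x^-,p]_K\cup[p,x^+]_K\;:\;0<u(z)<m\}.
\]
The condition below requires strict triangle inequalities for the pairs $(x^-,p)$ and $(p,x^+)$ only, so that other geodesics are free to meet $\Sigma$ or to escape.
\begin{description}
\item[(G)] There is $p\in[x^-,x^+]_K$ with $0<u(p)<m$ such that $S_p\cap\Sigma=\emptyset$ and $S_p\cup\{x^-,x^+\}$ is compact.
\end{description}

\begin{theorem}\label{geometric}
Under {\bf (B)}, condition {\bf (G)} implies the existence of a connection. If $X=\R^N$ and $W\in C^{1,1}_{loc}(\R^N)$, a connection exists if and only if {\bf (G)} holds.
\end{theorem}
\begin{proof}
\textsc{Step 1: limits of minimizing sequences.} Let $p\in[x^-,x^+]_K$. By Lemma \ref{repar} there are minimizing sequences with $\gamma_n(0)=p$. Let $\gamma$ be a limit of any such sequence, given by Lemma \ref{compact}. For $s<t$ we have $u(\gamma_n(s))+E_W(\gamma_n;[s,t])+v(\gamma_n(t))\leq E_W(\gamma_n)$. In the limit,
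\[
u(\gamma(s))+E_W(\gamma;[s,t])+v(\gamma(t))\leq m\leq u(\gamma(t))+v(\gamma(t)).
\]
Since $u(\gamma(t))-u(\gamma(s))\leq d_K(\gamma(s),\gamma(t))\leq E_W(\gamma;[s,t])$, all these inequalities are equalities:
\begin{equation}\label{calib}
E_W(\gamma;[s,t])=d_K(\gamma(s),\gamma(t))=u(\gamma(t))-u(\gamma(s)),\qquad u(\gamma)+v(\gamma)=m .
\end{equation}
In particular $\gamma(t)\in[x^-,p]_K$ for $t\leq0$ and $\gamma(t)\in[p,x^+]_K$ for $t\geq0$.

\textsc{Step 2: sufficiency.} Take $p$ as in {\bf (G)}, $\gamma$ as in Step 1, and $S:=S_p\cup\{x^-,x^+\}$. The set $J:=\{0<u(\gamma)<m\}$ is an open interval containing $0$, and $\gamma(J)\subset S_p$. Let $\ell\in(0,m]$ be the limit of $u(\gamma(t))$ as $t\uparrow\sup J$.

If $\sup J<+\infty$, then $\ell=m$. Otherwise, since $W(\gamma)$ is integrable, $\gamma$ has a limit point at $+\infty$ in $S\cap\Sigma=\{x^-,x^+\}$. At this point $u=\ell>0$, so it is $x^+$, and again $\ell=m$. Now $x^+$ is the only point of the compact set $S$ where $u=m$, hence $\gamma(t)\to x^+$ as $t\uparrow\sup J$. In the same way $\gamma(t)\to x^-$ as $t\downarrow\inf J$. We extend $\gamma_{|J}$ by constants if $J\neq\R$, and by \eqref{calib} we obtain a connection.

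\textsc{Step 3: necessity.} Let $W\in C^{1,1}_{loc}(\R^N)$ and let $\gamma$ be a connection. Then $\gamma$ solves $\ddot\gamma=\nabla W(\gamma)$, an equation for which the Cauchy problem has a unique solution. If $\gamma(t)\in\Sigma$ for some $t$, then $\dot\gamma(t)=0$ and $\nabla W(\gamma(t))=0$, so $\gamma$ would be constant. Hence $W(\gamma)>0$, and thus $u(\gamma)>0$ and $v(\gamma)>0$. Set $p:=\gamma(0)\in[x^-,x^+]_K$. Step 1, applied to the constant sequence, gives $\gamma(\R)\subset S_p$. It suffices to prove the opposite inclusion, since $\gamma(\R)\cup\{x^-,x^+\}$ is compact.

Let $z\in S_p$, say $z\in[p,x^+]_K$; the other case is symmetric. Then $u(p)+d_K(p,z)+v(z)=m$, and $v(z)\geq m-u(z)>0$. By Lemma \ref{repar} there is a minimizing sequence $(\sigma_n)$ with $\sigma_n=\gamma$ on $(-\infty,0]$ and $\sigma_n(t_n)=z$ for some $t_n\geq0$. Let $\sigma$ be a limit as in Step 1. By \eqref{calib}, $\sigma$ minimizes the energy with fixed ends on every compact interval, so it solves the same equation as $\gamma$. By uniqueness, $\sigma=\gamma$.

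Suppose that $t_n\to+\infty$ along a subsequence. For fixed $t$ and large $n$ we have $u(\sigma_n(t))+v(z)\leq E_W(\sigma_n)$, so $u(\gamma(t))+v(z)\leq m$. Letting $t\to+\infty$ gives $v(z)=0$, a contradiction. Hence $(t_n)$ is bounded, and $z\in\gamma(\R)$ by locally uniform convergence.
\end{proof}

\begin{corollary}\label{segment}
Assume {\bf (B)}. If $[x^-,x^+]_K$ is bounded and contains no zero of $W$ other than $x^\pm$, there exists a connection.
\end{corollary}
\begin{proof}
The curves of a minimizing sequence meet the sphere of center $x^-$ and radius $d(x^-,x^+)/2$. A limit $p$ of such intersection points lies in $[x^-,x^+]_K\setminus\{x^-,x^+\}$. On this set $W>0$, so $0<u<m$. Therefore $S_p\cap\Sigma=\emptyset$, and $S_p\cup\{x^-,x^+\}=[x^-,p]_K\cup[p,x^+]_K$ is closed and bounded. Thus {\bf (G)} holds.
\end{proof}

Under the assumptions of \cite{MS}, $d_K$-balls are $d$-bounded \cite[Proposition 2]{MS}, so their theorem is a special case of Corollary \ref{segment}.

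\section{Connections through intermediate wells}\label{secwells}

The last remark of \cite{MS} points out that a connection may cross a third well in finite time when $K$ is not Lipschitz. The exact condition for this, at a well $z$, is the following.
\begin{description}
\item[(C)] There are $r_z>0$ and continuous nondecreasing functions $k_1\leq k_2$ on $[0,r_z]$, positive on $(0,r_z]$, such that $k_1(d(x,z))\leq K(x)\leq k_2(d(x,z))$ for $d(x,z)\leq r_z$, and $\int_0^{r_z}k_2/k_1^2<+\infty$.
\end{description}

\begin{theorem}\label{wells}
\begin{enumerate}
\item Assume {\bf (B)}, that there is a bounded minimizing sequence, and that every zero of $W$ in $[x^-,x^+]_K\setminus\{x^-,x^+\}$ satisfies {\bf (C)}. Then there exists a connection.
\item Let $N\geq2$, and let $k_1\leq k_2$ be continuous and nondecreasing on $[0,1]$, positive on $(0,1]$, with $k_1(0)=0$ and $\int_0^1k_2/k_1^2=+\infty$. Then there is a continuous potential on $\R^N$ with $\Sigma=\{x^-,0,x^+\}$, $K\geq1$ outside a ball and $k_1(|x|)\leq K(x)\leq k_2(|x|)$ for $|x|\leq1$, which has no connection between $x^-$ and $x^+$.
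\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Statement 1]
\textsc{Step 1: time spent near a well.} Let $z\neq x^\pm$ be a zero satisfying {\bf (C)}; note that $x^\pm\notin\overline B(z,r_z)$. Let $\gamma\in\A$ have energy $m+\eta$. We claim that, for $0<\rho<r_z$,
\begin{equation}\label{time}
\big|\{t:\rho\leq d(\gamma(t),z)\leq r_z\}\big|\leq4\int_0^{r_z}\frac{k_2}{k_1^2}+\frac{2\eta}{k_1(\rho)^2}.
\end{equation}
Let $\nu$ be the image of the measure $W(\gamma)\d t$ under $t\mapsto d(\gamma(t),z)$. If $\gamma$ meets $\overline B(z,r)$, with $r\leq r_z$, let $t_-$ and $t_+$ be the first and last times when it does. We have
\[
u(\gamma(t_-))+E_W(\gamma;[t_-,t_+])+v(\gamma(t_+))-\eta\leq m\leq u(\gamma(t_-))+d_K(\gamma(t_-),\gamma(t_+))+v(\gamma(t_+)).
\]
Joining $\gamma(t_\pm)$ to $z$ by $d$-geodesics, we deduce
\[
\nu([0,r])\leq E_W(\gamma;[t_-,t_+])\leq2\int_0^rk_2+\eta\qquad\text{for all }r\leq r_z .
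\]
The function $\phi(r):=2/k_1(\max\{r,\rho\})^2$ is nonincreasing. By the layer cake formula,
\[
\int_{[0,r_z]}\phi\d\nu\leq2\int_0^{r_z}\phi\,k_2+\eta\,\phi(0).
\]
As $W\geq k_1^2/2$, the left-hand side bounds the measure in \eqref{time}, and the claim follows.

\textsc{Step 2: surgery.} The zeros in $[x^-,x^+]_K\setminus\{x^-,x^+\}$ are isolated, so they form a finite or countable set $\{z_1,z_2,\dots\}$. For each $j$, choose $\rho_j\leq j^{-2}$ smaller than $r_{z_i}$ for all $i\leq j$. Then take a curve $\gamma_j$ from the bounded minimizing sequence whose excess energy $\eta_j\leq1/j$ is so small that the last term in \eqref{time}, with $\rho=\rho_j$, is at most $1$ at each $z_i$, $i\leq j$.

For $i=1,\dots,j$ in turn, if the current curve meets $\overline B(z_i,\rho_j)$, replace its part between the first and last visits by a unit speed path through $z_i$ of length at most $2\rho_j$. The resulting curve $\tilde\gamma_j\in\A$ consists of pieces of $\gamma_j$ which avoid the open balls $B(z_i,\rho_j)$, $i\leq j$, and of new arcs of total duration at most $2/j$. Hence $(\tilde\gamma_j)$ is a bounded minimizing sequence. By \eqref{time}, the time it spends in $B(z_i,r_{z_i})$ is bounded in $j$, for each $i$.

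\textsc{Step 3: tightness.} Every point $y\neq x^\pm$ has a neighborhood in which $\tilde\gamma_j$ spends a time bounded in $j$. If $W(y)>0$, this follows from the energy bound. If $y\notin[x^-,x^+]_K$, then $u+v\geq m+c$ near $y$ for some $c>0$, and $\tilde\gamma_j$ avoids a neighborhood of $y$ for large $j$. Otherwise $y$ is one of the $z_i$. Bounded parts of $\{d_0\geq r\}$ are covered by finitely many such neighborhoods, so $(\tilde\gamma_j)$ is tight and Theorem \ref{general} applies.
\end{proof}

\begin{proof}[Proof of Statement 2]
We make the geodesic zigzag on its way out of the origin. We may assume $k_2(0)=0$. Indeed, $k_2$ can be replaced by $\max\{k_1,\theta k_2\}$, where $\theta\leq1$ is continuous, nondecreasing, and tends to $0$ at $0$ so slowly that the integral still diverges.

\textsc{Step 1: the zigzag.} Suppose first that $\int_0^11/k_1<+\infty$. Then the integral of $k_2/k_1^2$ over the open set $\{t\in(0,1):k_2>12k_1\}$ diverges. Approximating it by Riemann sums, we find disjoint compact intervals $I_j\subset(0,1)$, accumulating only at $0$, such that
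\[
a_j:=2\max_{I_j}k_1,\quad c_j:=\frac13\min_{I_j}k_2\qquad\text{satisfy}\qquad c_j\geq2a_j,\quad\sum_j\frac{|I_j|c_j}{a_j^2}=+\infty .
\]
On $I_j$, let $g$ be a smoothed sawtooth, compactly supported in the interior, with
\[
|g'|\leq\frac{c_j}{2a_j},\qquad\int_{I_j}g'^2\geq\frac{|I_j|c_j^2}{8a_j^2}.
\]
We take its amplitude so small that $|g(t)|\leq t$, $|(t,g(t))|\leq1$ and $k_1(|(t,g(t))|)\leq a_j$. We set $g=0$ elsewhere on $\R$.

Let $x^\pm:=\pm2e_1$. Let $\kappa\geq0$ be continuous on $\R^N$, equal to $k_1(|x|)$ for $|x|\leq1$ and to $1$ for $|x|\geq3$, and vanishing exactly at $x^\pm$ and $0$. Let $\varphi$ be continuous on $\R$, with $\varphi(t)=\kappa(te_1)$ outside $(0,1)$, $k_1\leq\varphi\leq k_2$ on $[0,1]$, and $\varphi=c_j$ on $I_j$. If instead $\int_0^11/k_1=+\infty$, we take no interval, $g=0$ and $\varphi(t)=\kappa(te_1)$. In both cases
\begin{equation}\label{slow}
\int_0^1\frac{1+g'^2}{\varphi}=+\infty .
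\end{equation}

\textsc{Step 2: the potential.} Fix $\zeta\in C_c^\infty(\R)$ with $\zeta(0)=0$, $\zeta'(0)=1$ and $|\zeta|,|\zeta'|\leq1$. Set $b:=\varphi g'/(1+g'^2)$, and choose $w_j\in(0,1]$ with $w_j|b'|\leq c_j$ on $I_j$. Define
\[
f(x):=\int_0^{x_1}\varphi+\sum_j\mathbf 1_{I_j}(x_1)\,w_j\,b(x_1)\,\zeta\Big(\frac{x_2-g(x_1)}{w_j}\Big).
\]
We have $\nabla f=\varphi e_1$ if $x_1$ is in no $I_j$. For $x_1\in I_j$,
\[
\nabla f=\varphi e_1+b\,\zeta'\,(e_2-g'e_1)+w_jb'\zeta\,e_1,
\]
and each of the three terms has norm at most $c_j$. Hence $|\nabla f(x)|\leq k_2(|x_1|)$ for $|x_1|\leq1$, and $f\in C^1(\R^N)$ because $k_2(0)=0$. The weight $K:=\max\{|\nabla f|,\kappa\}$ is continuous, and it has the required zeros and bounds.

On the graph $\Gamma:=\{te_1+g(t)e_2\}$ we have
\begin{equation}\label{tangent}
\nabla f=\frac{\varphi}{1+g'^2}(e_1+g'e_2).
\end{equation}
Moreover $|\nabla f|\geq\kappa$ on $\Gamma$, since $c_j/\sqrt{1+g'^2}\geq a_j$ over $I_j$. Thus the $K$-length of an arc of $\Gamma$ between $x^-$ and $x^+$ equals the increment of $f$. By continuity of $d_K$ at the origin, $m\leq f(x^+)-f(x^-)$.

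\textsc{Step 3: nonexistence.} Since $K\geq|\nabla f|$, every $\gamma\in\A$ of finite energy satisfies
\[
E_W(\gamma)\geq f(x^+)-f(x^-)+\frac12\int_\R|\dot\gamma-\nabla f(\gamma)|^2\d t .
\]
A connection would therefore solve $\dot\gamma=\nabla f(\gamma)$. Let $t_0$ be the last time when its first coordinate $\gamma_1$ vanishes, and set $y:=\gamma_2-g(\gamma_1)$. For large $t$, $\dot\gamma$ is parallel to $e_1$, so $y=0$. On compact subsets of $(t_0,+\infty)$ the formula for $\nabla f$ and \eqref{tangent} give $|\dot y|\leq C|y|$. Hence $y=0$ on $(t_0,+\infty)$, and there $\dot\gamma_1=\varphi(\gamma_1)/(1+g'(\gamma_1)^2)$. By \eqref{slow}, $\gamma_1$ needs an infinite time to go from $0$ to $1$, which is absurd.
\end{proof}

\section{Potentials decaying at infinity}\label{secinf}

In this section $X=\R^N$ with $N\geq2$, and $k_1\leq k_2$ are positive continuous functions on $[1,+\infty)$. We consider potentials such that
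\begin{equation}\label{bounds}
k_1(|x|)\leq K(x)\leq k_2(|x|)\qquad\text{for all large }|x| .
\end{equation}
We set $a(\rho):=\rho k_2(\rho)$ and, for $r\leq s$,
\[
h(r):=\int_r^\infty k_1\in(0,+\infty],\qquad Q(r,s):=\frac\pi2\,a(s)+\int_r^s\sqrt{\big(a(\rho)^2-a(s)^2\big)_+}\,\frac{\d\rho}\rho .
\]
\begin{description}
\item[(Q)] For every $R$ there exist $s\geq r\geq R$ such that $Q(r,s)\leq h(r)$.
\end{description}
The confinement condition of \cite{MS} corresponds to the case $h\equiv+\infty$.

\begin{theorem}\label{infinity}
\begin{enumerate}
\item If {\bf (Q)} holds, every lower semicontinuous, locally bounded potential satisfying \eqref{bounds} has a bounded minimizing sequence. Hence a connection exists as soon as each zero other than $x^\pm$ satisfies either the strict triangle inequality or {\bf (C)}.
\item If {\bf (Q)} fails, there is a continuous potential with exactly two zeros which satisfies \eqref{bounds} and has no connection.
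\end{enumerate}
\end{theorem}

Condition {\bf (Q)} says that a quarter turn around the origin is no more expensive than a trip to infinity. To make this precise, let $\Pi:=\{x_1=0\}$, and call a \emph{quarter turn from $r$} a rectifiable curve from $re_1$ to $\Pi$. Its \emph{cost} is its length for the weight $k_2(|x|)$.

\begin{lemma}\label{quarter}
\begin{enumerate}
\item For $r\leq s$ there is a planar quarter turn from $r$, contained in $\{r\leq|x|\leq s\}$, of cost at most $Q(r,s)$.
\item If $Q(r,s)>h(r)$ whenever $R\leq r\leq s$, then every quarter turn from $r$ contained in $\{|x|\geq R\}$ has cost larger than $h(r)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first statement, set $c:=a(s)$ and use polar coordinates $(\rho,\theta)$ in a plane. If $a(r)\leq c$, take the quarter circle of radius $r$. Otherwise let $s'\leq s$ be the first point after $r$ where $a=c$. Following Clairaut's relation, take the curve starting from $(r,0)$ with
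\[
\frac{\d\theta}{\d\rho}=\frac{c}{\rho\sqrt{a^2-c^2}},
\]
until $\theta=\pi/2$ or $\rho=s'$. In the second case, continue along the circle $\rho=s'$ until $\theta=\pi/2$. On both parts the element of cost is $c\d\theta+\sqrt{a^2-c^2}\d\rho/\rho$, so the total is at most $Q(r,s)$.

For the second statement, let $\rho=|\gamma|$ and let $\theta$ be the angle between $\gamma$ and $e_1$, so that $|\dot\gamma|^2\geq\dot\rho^2+\rho^2\dot\theta^2$. Let $c=a(s)$ be the minimum of $a(\rho)$ along the curve, attained at a radius $s\geq R$. By the Cauchy--Schwarz inequality,
\[
k_2(\rho)|\dot\gamma|\geq c|\dot\theta|+\sqrt{a(\rho)^2-c^2}\,\frac{|\dot\rho|}\rho .
\]
If $s\geq r$, the cost is at least $Q(r,s)>h(r)$. If $s<r$, it is at least $\pi c/2=Q(s,s)>h(s)\geq h(r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{infinity}]
\textsc{Step 1: proof of Statement 1.} Choose $s\geq r>|x^\pm|$ such that $Q(r,s)\leq h(r)$ and \eqref{bounds} holds for $|x|\geq r$. The curve of Lemma \ref{quarter} and its mirror image form a half turn of cost at most $2h(r)$. Multiplying its polar angle by a factor in $[0,1]$ does not increase the cost. Hence any two points of the sphere $|x|=r$ are joined within $\{r\leq|x|\leq s\}$ by a curve of $K$-length at most $2h(r)$.

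Let $\gamma_n:x^-\mapsto x^+$ be Lipschitz curves with $L_K(\gamma_n)\to m$, and let $R_n:=\max|\gamma_n|$. If a subsequence of $(R_n)$ is bounded, we conclude by Lemma \ref{repar}. Otherwise $R_n\to\infty$. The part of $\gamma_n$ between its first and last visits to the sphere $|x|=r$ has $K$-length at least $2\int_r^{R_n}k_1$, so $h(r)<+\infty$. Replacing this part by a curve as above adds at most $2h(R_n)\to0$ to the length, and gives a curve in $\{|x|\leq s\}$. We conclude again by Lemma \ref{repar}. The existence of a connection then follows from Theorem \ref{wells}.

\textsc{Step 2: reductions for Statement 2.} Assume that {\bf (Q)} fails. Then $h$ is finite, and the conclusion of Lemma \ref{quarter}(2) holds for some $R\geq2$. We keep only this property.

We may assume that $\liminf_{\rho\to\infty}\rho k_2(\rho)=0$. If this is not the case, replace $k_2$ by $\tilde k_2(\rho):=\max\{k_1(\rho),2h(\rho)/\rho\}$, which is at most $k_2$ for large $\rho$. We have $\liminf\rho\tilde k_2=0$, because $k_1$ is integrable. Moreover, the function $F:=h(\rho)\cos\theta$ equals $h(r)$ at $re_1$, vanishes on $\Pi$, and satisfies
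\[
|\nabla F|^2=k_1^2\cos^2\theta+\frac{h^2}{\rho^2}\sin^2\theta\leq\tilde k_2^2,
\]
with strict inequality off the axis $\R e_1$. So quarter turns from $r$ still cost more than $h(r)$.

Next we modify the bounds on a compact set. We redefine $k_1$ on $[0,R]$ so that it is continuous and nonnegative on $\R^+$ and vanishes exactly at $1$, and we define $h$ on $\R^+$ accordingly. We extend $k_2$ to $\R^+$ and increase it on $[0,R+2]$, continuously, so that $k_2>\max\{k_1,h(1)\}$ on $[0,R+1]$. A quarter turn from $r\geq1$ which meets $\{|x|<R\}$ has Euclidean length at least $1$ inside $\{|x|\leq R+1\}$, so it costs more than $h(1)$. Therefore
\begin{equation}\label{costly}
\text{for all }r\geq1,\text{ every quarter turn from }r\text{ has cost larger than }h(r).
\end{equation}

\textsc{Step 3: the potential.} Let $D(x)$ be the distance from $x$ to $\Pi$ for the weight $k_2(|\cdot|)$, and let $r_*:=\sup\{r:k_1(r)<k_2(r)\}\in(1,+\infty]$. We claim that $D(re_1)>h(r)$ for $1\leq r<r_*$. If some sequence of curves approaching $D(re_1)$ is bounded, then the infimum is attained, as $k_2$ is positive and continuous, and \eqref{costly} applies. Otherwise $D(re_1)\geq\int_r^\infty k_2>h(r)$.

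Thus the open set $U:=\{x:|x|<r_*,\ D(x)>h(|x|)\}$ contains $\Lambda:=\{te_1:1\leq|t|<r_*\}$. Define
\[
\psi:=\min\Big\{1,\frac{2\dist(\cdot,\Lambda)}{\dist(\cdot,\R^N\setminus U)}\Big\}\ \text{ in }U,\qquad\psi:=1\ \text{ outside }U,
\]
and
\[
K(x):=k_1(|x|)+\psi(x)\big(k_2(|x|)-k_1(|x|)\big).
\]
The function $\psi$ is continuous, except at $\pm r_*e_1$ when $r_*$ is finite, and there $k_1=k_2$. So $K$ is continuous. It satisfies \eqref{bounds}, vanishes exactly at $x^\pm:=\pm e_1$, and equals $k_1(|t|)$ at $te_1$ for all $|t|\geq1$. The open set $V:=\{\psi<1\}$ contains $x^\pm$. Its closure lies in $U\cup\{\pm r_*e_1\}$, or in $U$ if $r_*=+\infty$. Outside $V$ we have $K(x)=k_2(|x|)$.

\textsc{Step 4: nonexistence.} Go from $x^-$ to $-\rho e_1$ along the axis, follow a half circle, and return to $x^+$ along the axis. This gives $m\leq2h(1)+\pi\rho k_2(\rho)$ for all $\rho>1$, hence $m\leq2h(1)$.

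Now let $\gamma\in\A$, and let $t_1$ be such that $\gamma(t_1)\in\Pi$. Let $t_0$ be the last time in $(-\infty,t_1]$ when $\gamma$ is in $\overline V$, and set $y:=\gamma(t_0)$. Since $K\geq k_1(|\cdot|)$,
\[
L_K(\gamma;(-\infty,t_0])\geq h(1)-h(|y|).
\]
On $(t_0,t_1]$ we have $K(\gamma)=k_2(|\gamma|)$, so $L_K(\gamma;[t_0,t_1])>h(|y|)$. This follows from the definition of $U$ if $y\in U$, and from \eqref{costly} and symmetry if $y=\pm r_*e_1$. Hence $L_K(\gamma;(-\infty,t_1])>h(1)$, and in the same way $L_K(\gamma;[t_1,+\infty))>h(1)$. Thus $E_W(\gamma)>2h(1)\geq m$ for all $\gamma\in\A$.
\end{proof}

\begin{corollary}\label{powers}
Let $N\geq2$, $q\in\R$ and $0<\lambda\leq1$. The following statements are equivalent.
\begin{enumerate}
\item Every continuous $W\geq0$ on $\R^N$ with exactly two zeros, such that $\lambda|x|^{-q}\leq W(x)\leq|x|^{-q}$ for large $|x|$, has a connection.
\item Either $q\leq2$, or $2<q<4$ and $\lambda\geq\cos^2(q\pi/4)$.
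\end{enumerate}
\end{corollary}
\begin{proof}
By Theorem \ref{infinity}, the first statement is equivalent to {\bf (Q)}. Up to a common factor, $k_2=\rho^{-1-\beta}$ and $k_1=\sqrt\lambda\,k_2$, with $\beta:=q/2-1$. If $\beta\leq0$, then $h\equiv+\infty$ and {\bf (Q)} holds.

If $\beta>0$, by scaling we may take $r=1$, and $\beta h(1)=\sqrt\lambda$. Writing $s^{-\beta}=\cos\phi$ with $\phi\in[0,\pi/2)$, we find
\[
\beta\,Q(1,s)=\frac{\beta\pi}2\cos\phi+\int_{\cos\phi}^1\sqrt{y^2-\cos^2\phi}\,\frac{\d y}y=\sin\phi+\Big(\frac{\beta\pi}2-\phi\Big)\cos\phi .
\]
The derivative of this expression is $(\phi-\beta\pi/2)\sin\phi$. If $\beta<1$, its minimum is attained and equals $\sin(\beta\pi/2)=|\cos(q\pi/4)|$. If $\beta\geq1$, it decreases strictly to $1$, so it is always larger than $\sqrt\lambda$.
\end{proof}

\begin{remark*}
\begin{itemize}
\item Suppose that $c|x-z|^{\beta}\leq W(x)\leq C|x-z|^{\alpha}$ near an intermediate well $z$, with $0\leq\alpha\leq\beta$. The integral in {\bf (C)} converges if and only if $\beta<1+\alpha/2$. This reads $\beta<2$ for matching bounds, but $\beta<1$ when only the lower bound is known.
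\item In Theorem \ref{geometric}, $C^{1,1}$ cannot be replaced by $C^{1,\alpha}$ for any $\alpha<1$. On $\R$, the potential $|x|^{1+\alpha}(1-x^2)^2$ has a connection from $-1$ to $1$ by Theorem \ref{wells}, while $0\in S_p$ for every $p$.
\item Theorem \ref{general} also gives a strict triangle condition in infinite dimension, for any zero set. Let $\delta(x):=\inf\{E_W(\gamma)-m:\gamma\in\A,\ \gamma(0)=x\}$, and assume $c(r):=\inf_{\{d_0>r\}}(W+\delta)>0$ for all $r>0$. Along a minimizing sequence we eventually have $W\geq c(r)/2$ wherever $d_0>r$. The sequence is therefore tight, and a connection exists.
\item All our nonexistence statements concern minimizers. We do not address non-minimizing solutions of $\ddot\gamma=\nabla W(\gamma)$.
\end{itemize}
\end{remark*}

\begin{thebibliography}{99}

\bibitem{ABC} N. D. Alikakos, S. I. Betel\'u, X. Chen, Explicit stationary solutions in multiple well dynamics and non-uniqueness of interfacial energy densities, \emph{European J. Appl. Math.} 17 (2006), 525--556.

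\bibitem{AF} N. D. Alikakos, G. Fusco, On the connection problem for potentials with several global minima, \emph{Indiana Univ. Math. J.} 57 (2008), 1871--1906.

\bibitem{AGS} L. Ambrosio, N. Gigli, G. Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, Birkh\"auser, 2005.

\bibitem{AS} P. Antonopoulos, P. Smyrnelis, On minimizers of the Hamiltonian system $u''=\nabla W(u)$, and on the existence of heteroclinic, homoclinic and periodic orbits, \emph{Indiana Univ. Math. J.} 65 (2016), 1503--1524.

\bibitem{BTV} V. Barutello, S. Terracini, G. Verzini, Entire parabolic trajectories as minimal phase transitions, arXiv:1105.3358.

\bibitem{CDP} R. Cristoferi, J. Deutsch, L. Pignatelli, Low regularity potentials in heterogeneous Cahn--Hilliard functionals, arXiv:2603.25369.

\bibitem{FGN} G. Fusco, G. F. Gronchi, M. Novaga, On the existence of connecting orbits for critical values of the energy, \emph{J. Differential Equations} 263 (2017), 8848--8872.

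\bibitem{MS} A. Monteil, F. Santambrogio, Metric methods for heteroclinic connections, arXiv:1602.05487.

\bibitem{MS2} A. Monteil, F. Santambrogio, Metric methods for heteroclinic connections in infinite dimensional spaces, arXiv:1709.02117.

\bibitem{Mon} R. Montgomery, Metric cones, $N$-body collisions, and Marchal's lemma, arXiv:1804.03059.

\bibitem{Smy} P. Smyrnelis, Connecting orbits in Hilbert spaces and applications to P.D.E., arXiv:1903.09473.

\bibitem{Sou} C. Sourdis, The heteroclinic connection problem for general double-well potentials, arXiv:1311.2856.

\bibitem{Ste} P. Sternberg, Vector-valued local minimizers of nonconvex variational problems, \emph{Rocky Mountain J. Math.} 21 (1991), 799--807.

\bibitem{ZS} A. Zuniga, P. Sternberg, On the heteroclinic connection problem for multi-well gradient systems, arXiv:1604.03645.

\end{thebibliography}

\end{document}
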